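\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}
\allowdisplaybreaks[1]

\newcommand{\td}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\bz}{\bar z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\scri}{\mathscr I}
\newcommand{\sL}{\mathsf L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A tower of soft gluon theorems in Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive soft gluon theorems on the Schwarzschild horizon from the tree amplitudes of Yang--Mills theory in the full exterior, with any number of hard particles on the horizon and at null infinity. The leading theorem is obtained without assuming a Ward identity, and it acquires an extra term when color is exchanged with null infinity. It is the first member of an infinite tower: at every Matsubara frequency $\omega=in\kappa$, the residue of the amplitude factorizes into lower point amplitudes. For classical fields, the members with $n\geq1$ hold exactly at finite coupling.
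\end{abstract}

\section{Introduction}

In flat spacetime, the amplitude for emitting a gluon of low energy is fixed by the hard particles, and this soft theorem is the Ward identity of large gauge transformations at null infinity \cite{Strominger,HMS}. The leading theorem is followed by a subleading one \cite{Low,Casali,LPS}. In a basis of boost eigenstates both are residues of poles. These conformally soft poles continue into an infinite tower \cite{PRS,GHPS}, which is tied to a tower of charges \cite{CL,FPR}. The soft hair proposal \cite{HPS} suggests that a black hole horizon should carry a similar structure. Cheng and Mao obtained a soft photon theorem \cite{CM1} and a soft gluon theorem \cite{CM2} near the Schwarzschild horizon by imposing the Ward identity of the near horizon symmetry. Their method has been applied to de Sitter spacetime, to linearized gravity, and to higher dimensions \cite{MZ,MZZ,Zhang}.

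The most complete result for gluons that we know is that of Zhuge and Cheng \cite{ZC}. They normalize the modes canonically and obtain the leading single gluon theorem under four conditions: a matching at the bifurcation sphere, fixed electric data at the ends of the horizon, no change of the charge on the other boundaries, and a crossing relation between soft emission and absorption. Derivations from the dynamics exist for photons. Feleppa, Gaddam, and Groenenboom used the near horizon Feynman rules of scalar QED \cite{FGG}, and Gaddam gave a classical proof for processes near the horizon in a window of frequencies \cite{Gaddam}. All of these theorems determine the leading soft factor only. Two questions are thus left open. One is whether the gluon theorem follows from the dynamics of the full exterior, where the potential reflects soft radiation and color can escape to infinity. The other is whether the horizon has soft theorems beyond the leading one.

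In this paper, we answer both questions for a compact gauge group and massless scalar matter. We construct the tree amplitudes with no near horizon approximation, and obtain three results. The first is the leading theorem \eqref{leading}, for which none of the four conditions is assumed. The second, which is our main result, is the tower \eqref{tower}. On the horizon the Killing frequency $\omega$ is a boost weight, so the analogues of the conformally soft poles lie at $\omega=in\kappa$, where $\kappa$ is the surface gravity. For every $n$ and every multiplicity, we express the residue through lower point amplitudes. The third result is the classical tower \eqref{classical}, which holds at finite coupling and does not depend on the final state. We also show by an example that the expansion around $\omega=0$ is not universal at the first subleading order.

Several ingredients are known. The gauge and the hierarchy of field equations are those of \cite{CM2}. We define tree amplitudes by classical solutions in the standard way \cite{AFS,BG,RS}, see \cite{ACIK} for its use on the Schwarzschild background. For linear waves, the poles at imaginary Matsubara frequencies are the redundant poles of an exponentially decaying potential \cite{Ma}, and the Frobenius resonance behind them is familiar from pole-skipping \cite{BDV,GV}. The wave equation for the radial flux is also the main tool of \cite{Gaddam}. Our charges are modeled on those at null infinity \cite{FPR}, and a gravitational tower of horizon charges was constructed by Ruzziconi and Zwikel \cite{RZ}. To our knowledge, the factorization of interacting amplitudes at these frequencies is new.

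The paper is organized as follows. Section \ref{solution} contains the field equations and the tower of charges. In section \ref{soft}, we construct the amplitudes and derive the soft theorems. The last section discusses the scope of the results.

\section{Near horizon gauge theory and its charges}
\label{solution}

We write the Schwarzschild line element as
\begin{equation}
\td s^2=-f\,\td u\,\td v+2r^2\gamma\,\td z\,\td\bz,\qquad f=1-\frac{2M}{r},\qquad \gamma=\frac{2}{(1+z\bz)^2}.
\end{equation}
Here $u=t-r_*$, $v=t+r_*$, and $r_*=2M(s+\ln s)$ with $s=r/2M-1$. With $\kappa=1/4M$, the Kruskal coordinates $U=-e^{-\kappa u}$ and $V=e^{\kappa v}$ obey $-UV=se^s$. The past horizon $\cH^-$ is $V=0$, the future horizon $\cH^+$ is $U=0$, and they meet at the bifurcation sphere $B$. The rescaled metric is a product,
\begin{equation}\label{product}
\frac{\td s^2}{r^2}=-4w\,\td U\td V+2\gamma\,\td z\td\bz=-\cV\,\td u\,\td v+2\gamma\,\td z\td\bz,
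\end{equation}
where $\cV=f/r^2$ and $w=e^{-s}(1+s)^{-3}$. In terms of $y=-UV$, one has $f=y\,\td s/\td y$ and $w=\td f/\td y$. The Lambert series $s=\sum_{k\geq1}(-k)^{k-1}y^k/k!$ then gives
\begin{equation}\label{wj}
w=\sum_{j\geq0}w_j(UV)^j,\qquad w_j=\frac{(j+1)^{j+1}}{j!}.
\end{equation}
Tensor indices $i,j$ refer to the unit sphere, with derivative $\nabla_i$, Laplacian $\Delta$, and $\epsilon_{z\bz}=i\gamma$.

The Lagrangian is
\begin{equation}
\mathcal L=-\frac14F_{\mu\nu}\cdot F^{\mu\nu}-\frac12D_\mu\phi\cdot D^\mu\phi,\qquad D_\mu=\nabla_\mu+gA^a_\mu T^a,
\end{equation}
with $F_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu+g[A_\mu,A_\nu]$. The scalar is in any real representation, which includes the complex adjoint scalar of \cite{CM2}. The generators $T^a$ are real and antisymmetric, and $[A,A']^a=f^{abc}A^bA'^c=(T^aA)\cdot A'$. We define
\begin{equation}
\Phi=r\phi,\qquad \cE=\frac{F_{UV}}{2w},\qquad \cB=\frac12\epsilon^{ij}F_{ij},\qquad K^a_\mu=g\,(T^a\Phi)\cdot D_\mu\Phi .
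\end{equation}
By conformal invariance, the gauge field obeys $D^\mu F_{\mu\nu}=K_\nu$ in the metric \eqref{product}. We collect the radiative fields in $\chi=(A_i,\Phi)$, and a dot between two such fields also contracts the sphere index.

We impose
\begin{equation}\label{gauge}
A_V=0,\qquad A_U\big|_{V=0}=0.
\end{equation}
This is the radial gauge of \cite{CM2} in Kruskal coordinates. It covers both horizons, so no matching at $B$ has to be chosen. The equations of motion fall into three groups.
\begin{itemize}
\item Hypersurface equations:
\begin{equation}\label{hyper}
\p_VA_U=-2w\cE,\qquad \p_V\cE=-D^i\p_VA_i-K_V.
\end{equation}
\item Standard equations, with $\mu=2M/r$:
\begin{equation}\label{standard}
\begin{split}
D_U\p_VA_i&=-w\big(D_i\cE+\epsilon_{ij}D^j\cB+K_i\big),\\
D_U\p_V\Phi&=w\big(D^iD_i+g\cE^aT^a-\mu\big)\Phi.
\end{split}
\end{equation}
\item Supplementary equation:
\begin{equation}\label{supp}
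D_U\cE=D^iF_{Ui}+K_U.
\end{equation}
\end{itemize}
The Bianchi identity was used in the first line of \eqref{standard}. If \eqref{hyper} and \eqref{standard} hold, the Noether identity says that $\p_V$ annihilates the difference of the two sides of \eqref{supp}. All of these equations keep their form in the coordinates $(u,v)$, with $w$ replaced by $\cV/4$.

It is convenient to select one helicity. Let $\Psi=\cE+i\cB$ and $X=\p_VA_z$. Together with the Bianchi identities $D_V\cB=\epsilon^{ij}D_iF_{Vj}$ and $D_U\cB=\epsilon^{ij}D_iF_{Uj}$, the equations of motion give
\begin{align}
\p_V\Psi&=-2\gamma^{-1}\p_{\bz}X-J_V, & J_V&=K_V+2g[A^z,X],\label{c1}\\
\p_UX&=-w\,(\p_z\Psi+J_z), & J_z&=K_z+g[A_z,\Psi]+\frac gw[A_U,X],\label{c2}\\
\p_U\Psi&=2\gamma^{-1}\p_z\p_UA_{\bz}+J_U, & J_U&=K_U+2g[A_z,\p_UA^z],\label{c3}
\end{align}
where $A^z=\gamma^{-1}A_{\bz}$ and the last line holds on $\cH^-$. The currents $J$ contain all the nonlinear terms. Eliminating $X$ from the first two lines yields
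\begin{equation}\label{wave}
(\p_U\p_V-w\Delta)\Psi=2w\gamma^{-1}\p_{\bz}J_z-\p_UJ_V.
\end{equation}

We now expand each field around $\cH^-$ as $\chi=\sum_k\chi^{(k)}(U,z,\bz)V^k$. The coefficient $\chi^{(0)}$ is free data, and \eqref{supp} gives $\p_U\cE^{(0)}$. If the fields are known through order $k$, then \eqref{standard} gives $\p_U\chi^{(k+1)}$, after which \eqref{hyper} gives $A_U^{(k+1)}$ and $\cE^{(k+1)}$. Once an inverse of $\p_U$ is specified, every coefficient is therefore a polynomial functional of $\chi^{(0)}$ that is local on the sphere. Assign weight one to $\chi^{(0)}$ and to each angular derivative. The same induction gives the bounds
\begin{equation}\label{weights}
\mathrm{wt}\,\chi^{(k)}\leq2k+1,\qquad \mathrm{wt}\,\cE^{(k)},\ \mathrm{wt}\,\cB^{(k)}\leq2k+2,\qquad \mathrm{wt}\,A_U^{(k)}\leq2k.
\end{equation}

The charge density of \cite{CM2} is $\cE^{(0)}$, up to normalization, and its flux is given by \eqref{supp}. To construct higher charges, we use the operator $\sL=-2\p_z\gamma^{-1}\p_{\bz}$, which has eigenvalue $\ell(\ell+1)$ on $\p_zY_{\ell m}$. For a fixed $n\geq1$, define polynomials $a_m(\sL)$ and $b_m(\sL)$ of degree $m\leq n-1$ by
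\begin{equation}\label{ab}
a_0=1,\qquad b_m=\sum_{j=0}^mw_j\,a_{m-j},\qquad a_{m+1}=\frac{\sL\,b_m}{(m+1)(n-1-m)}.
\end{equation}
For $n=1,2,3$, the last polynomial $b_{n-1}$ equals $1$, $\sL+4$, and $\frac14(\sL^2+16\sL+54)$. The $n$th charge density is
\begin{equation}\label{charge}
\cQ_n=\sum_{m=0}^{n-1}U^ma_mX^{(n-1-m)}+\frac{U^n}{n}\,b_{n-1}\p_z\Psi^{(0)}.
\end{equation}
To compute its flux, we expand \eqref{c2} and \eqref{c1} in $V$, which gives
\begin{align}
\sum_{m=0}^{n-1}U^ma_m\p_UX^{(n-1-m)}&=-\sum_{m=0}^{n-1}U^mb_m\,(\p_z\Psi+J_z)^{(n-1-m)},\label{step1}\\
(k+1)\,\p_z\Psi^{(k+1)}&=\sL X^{(k)}-\p_zJ_V^{(k)}.\label{step2}
\end{align}
Insert \eqref{step2} in the terms of \eqref{step1} with $m\leq n-2$. By \eqref{ab}, the resulting terms with $\sL X$ cancel those in which $\p_U$ acts on $U^m$ in \eqref{charge}. The remaining term $-U^{n-1}b_{n-1}\p_z\Psi^{(0)}$ cancels the one in which $\p_U$ acts on $U^n$. Using \eqref{c3} for $\p_U\Psi^{(0)}$, we obtain the exact balance law
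\begin{equation}\label{balance}
\p_U\cQ_n=\frac{2U^n}{n}\,b_{n-1}\,\p_z\gamma^{-1}\p_z\,\p_UA^{(0)}_{\bz}+\cF_n,
\end{equation}
with the hard flux
\begin{equation}\label{flux}
\cF_n=\frac{U^n}{n}b_{n-1}\p_zJ_U^{(0)}-\sum_{m=0}^{n-1}U^mb_mJ_z^{(n-1-m)}+\sum_{m=0}^{n-2}\frac{U^mb_m\,\p_zJ_V^{(n-2-m)}}{n-1-m}.
\end{equation}
According to \eqref{weights}, $\cF_n$ has weight at most $2n+1$. It is a sum of terms of degree $d=2,\dots,2n+1$ in the data. A term of degree $d$ carries $g^{d-1}$ and at most $2n+1-d$ angular derivatives.

\section{Horizon soft gluon theorems}
\label{soft}

We label the hard particles by $k$. Their Killing energies $E_k$ are positive for particles that enter through $\cH^-$ or $\scri^-$, and negative for those that leave through $\cH^+$ or $\scri^+$. Each particle has a wave function $\psi_k$ on the sphere, which carries its color and polarization. We take $\psi_k$ to be a finite sum of harmonics, so that only finitely many partial waves occur at each order. For a set $P$ of labels, we write
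\begin{equation}
E_P=\sum_{k\in P}E_k,\qquad \nu_P=\frac{iE_P}{\kappa}.
\end{equation}

Tree amplitudes are the multilinear coefficients of the classical solution with Feynman boundary conditions \cite{AFS,BG,RS}. The term that is linear in each $\psi_k$ with $k\in S$ is said to be of order $S$, and it is denoted by a subscript $S$. It is proportional to $e^{-iE_St}$ and obeys linear radial equations, whose sources are built from the proper subsets of $S$.

\subsection{Mode expansion and tree amplitudes}
\label{modes}

We construct the solution by induction on $S$. We allow complex energies, as long as $\re E_P\neq0$ for every nonempty $P\subseteq S$. At both ends of the exterior, the solution is expanded in the waves
\begin{equation}
e_P=e^{-iE_Pu-iE_{S\setminus P}v}=(-U)^{\nu_P}V^{-\nu_{S\setminus P}},\qquad P\subseteq S.
\end{equation}
We call the term $P=S$ of $u$-type, the term $P=\emptyset$ of $v$-type, and the others mixed. A product is of $u$-type only if all its factors are, and likewise for $v$-type.

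Near the horizon, we take $\chi_S$, $\cE_S$, and $A_{U,S}/V$ to be sums of the $e_P$ times power series in $UV$. The basic relation is
\begin{equation}\label{frob}
\p_U\p_V\big[e_P(UV)^k\big]=(k+\nu_P)(k-\nu_{S\setminus P})\,e_P(UV)^{k-1}.
\end{equation}
At $k=0$, the standard equations set the mixed coefficients of $\chi_S$ to zero and leave the other two free,
\begin{equation}\label{near}
\chi_S=\chi_S^-\,e^{-iE_Su}+\chi_S^+\,e^{-iE_Sv}+\sum_Pe_P\,O(UV).
\end{equation}
These are the data on $\cH^-$ and $\cH^+$. The standard equations fix all higher coefficients. The hypersurface equations fix $A_U$ and $\cE$, except for the leading $u$-type coefficient of $\cE$. We fix that one by \eqref{supp}, which requires a division by $\nu_S$. Since $\p_V$ annihilates no other term, the Noether identity implies that \eqref{supp} holds in full. None of the denominators vanishes, because $\im\nu_P\neq0$. For each $P$, the equations form a finite linear system with a regular singular point at $UV=0$. The series therefore converge, depend holomorphically on the energies, and continue to all $r>2M$.

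Near null infinity, we use the coordinates $(u,v)$ and the gauge $A_v=0$, and we require $A_u$ to vanish at infinity. The functions $\cV=O(r_*^{-2})$ and $\mu=O(r_*^{-1})$ extend holomorphically to sectors $|\arg(r_*-R)|\leq\theta<\pi/2$ with large $R$. Choose $\theta$ so close to $\pi/2$ that each $e^{\pm2iE_Pr_*}$ with $P\neq\emptyset$ decays along one edge and grows along the other. Let $O_p$ stand for functions that are holomorphic in the sector and bounded by a constant times $|r_*|^{-p}$. We need three facts about $\p_*=\p/\p r_*$.
\begin{itemize}
\item By Cauchy's estimate, $\p_*$ maps $O_p$ to $O_{p+1}$ in a slightly smaller sector.
\item For $p\geq1$, integration from infinity maps $O_{p+1}$ to $O_p$.
\item For $P\neq\emptyset$, the operator $\p_*\pm2iE_P$ has a unique inverse on $O_p$. It is given by integration parallel to the edge along which $e^{\pm2iE_Pr_*}$ decays.
\end{itemize}
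On the coefficient of $e_P$, one has $\p_u=-\frac12(\p_*+2iE_P)$ and $\p_v=\frac12(\p_*-2iE_{S\setminus P})$. Hence the inverse of $\p_u\p_v$ maps $O_2$ to $O_1$ on terms of $u$-type or $v$-type, and it maps $O_p$ to $O_p$ on mixed terms. We claim that there is a solution of the form
\begin{equation}\label{far}
\begin{split}
\chi_S&=\chi_S^{\scri^+}e^{-iE_Su}+\chi_S^{\scri^-}e^{-iE_Sv}+\sum_Pe_P\,O_1,\\
\cE_S&=\sum_Pe_P\,(\mathrm{const}+O_1),\qquad A_{u,S}=e_S\,O_1+\sum_{P\neq S}e_P\,O_2,
\end{split}
\end{equation}
with free data $\chi_S^{\scri^\pm}$.

Assume this for the proper subsets. The $u$-type part of $\p_v\chi$ is then $O_2$. The second hypersurface equation thus determines $\cE_S+\nabla^iA_{i,S}$ in the stated class, up to a $u$-type constant. We fix the constant by the supplementary equation at infinity. The first hypersurface equation gives the stated form of $A_{u,S}$. In the standard equations, every term other than $\p_u\p_v\chi$ contains either $\cV$ or the product $A_u\p_v\chi$. Such a term is $O_2$ if it is of $u$-type or $v$-type, and $O_1$ if it is mixed, as the inversion requires. The terms linear in the unknown $O_1$ remainder carry a factor $\cV$. They are included by an iteration with norm $O(1/R)$, which converges locally uniformly in the energies. The Noether identity again gives the rest of the supplementary equation. This proves \eqref{far}, with holomorphic dependence on the energies.

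It remains to join the two solutions. Suppose that they are related by a gauge transformation at the orders of all proper subsets, and apply this transformation to the far solution. At order $S$, the difference is then a free Maxwell field and a free scalar field. At nonzero frequency, the field strength of a free Maxwell field is fixed by the partial waves of $\cE$ and $\cB$ with $\ell\geq1$. Each of them obeys
\begin{equation}\label{RW}
-Z''+\ell(\ell+1)\cV Z=E_S^2Z,
\end{equation}
where a prime denotes $\p_*$. The scalar obeys the same equation with $\ell(\ell+1)$ replaced by $\ell(\ell+1)+\mu$. The asymptotic coefficients of $\cE$ and $\cB$ are, up to sign, the divergence and the curl of the data $A_i$, so they can be varied freely.

The Feynman boundary conditions of the Boulware vacuum prescribe two of the four data,
\begin{equation}\label{feynman}
\chi_S^-,\ \chi_S^{\scri^-}\quad\text{if }\re E_S>0,\qquad\qquad \chi_S^+,\ \chi_S^{\scri^+}\quad\text{if }\re E_S<0.
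\end{equation}
The prescribed data vanish, except that for $S=\{k\}$ the datum on the boundary crossed by particle $k$ is $\psi_k$. We choose the other two data so that the difference has $\cE=\cB=\Phi=0$. In each partial wave this is a $2\times2$ linear system. Its determinant is the Wronskian of two Jost solutions. It is nonzero for real $E_S$ by flux conservation, and its zeros are the quasinormal frequencies or their time reverses. The remaining difference is $\td\lambda$ with $\lambda=i\,\delta A_t/E_S$, which extends the gauge transformation to order $S$. This completes the induction. The solution is holomorphic in the energies away from the quasinormal poles.

The fields in \eqref{near} are canonically normalized free fields in two dimensions. With $\langle E|E'\rangle=4\pi E\,\delta(E-E')$, the connected S-matrix element with one additional particle on the horizon is $2\pi$ times the energy delta function times
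\begin{equation}\label{amplitude}
\cM=2E_S\,\chi_S^+\quad(\re E_S>0),\qquad\qquad \cM=-2E_S\,\chi_S^-\quad(\re E_S<0).
\end{equation}
The additional particle leaves through $\cH^+$ in the first case and enters through $\cH^-$ in the second. Here $\cM$ is a function on the sphere, to be integrated against the wave function of that particle.

\subsection{Dependence on the soft frequency}
\label{regularity}

From now on, $S=\{1,\dots,N\}$ with $N\geq2$, and we write $\omega=E_S$ and $\nu=i\omega/\kappa$. The amplitude for emitting one more gluon through $\cH^+$ is
\begin{equation}
\cM_z=2\omega\,A^+_{z,S}.
\end{equation}
The other helicity follows from $z\leftrightarrow\bz$, and a gluon entering through $\cH^-$ follows from time reversal.

Fix real hard energies with $E_S=0$ and with $E_P\neq0$ for all nonempty proper subsets. Let $\cD$ be the set of complex energies with $\im\omega>0$ in which each of these $\re E_P$ keeps its sign, with the quasinormal poles of the proper subsets removed. We call a quantity \emph{regular} if it is holomorphic in $\cD$ and stays bounded as the energies approach the hard configuration. Everything built from proper subsets is regular. So are the mixed terms of order $S$ at both ends, because their construction involves only $E_P$ and $E_{S\setminus P}$ separately. Let $Ze^{-i\omega t}$ be a partial wave of $\Psi_S$ with $\ell\geq1$. We will show that $Z$ has no pole at $\omega=in\kappa$.

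We first express the boundary condition at infinity at a finite point $r_*=r_0$. Let $j_\omega\sim e^{i\omega r_*}$ be the outgoing solution of \eqref{RW}. Since $\cV-r_*^{-2}=O(r_*^{-3}\ln r_*)$ has a finite first moment at infinity, the standard Volterra estimates apply \cite[chapter 12]{Newton}. They state that $j_\omega$ is holomorphic for $\im\omega>0$, and that
\begin{equation}\label{jost}
|j_\omega|\leq C\big(1+|\omega r_*|^{-\ell}\big)e^{-r_*\im\omega},\qquad r_*\geq r_0>0,\quad \im\omega\geq0.
\end{equation}
Moreover, $\omega^\ell j_\omega$ and its radial derivative are continuous for $\im\omega\geq0$. The value at $\omega=0$ is a nonzero multiple of the static solution $j_0\sim r_*^{-\ell}$.

Let $\hat Z$ be the sum of the $u$-type and $v$-type parts of the same partial wave in the gauge of \eqref{far}. Equation \eqref{wave} gives
\begin{equation}
-\hat Z''+\big(\ell(\ell+1)\cV-\omega^2\big)\hat Z=e^{i\omega r_*}\sigma_u+e^{-i\omega r_*}\sigma_v,
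\end{equation}
where $\sigma_u$ and $\sigma_v$ are regular and of class $O_2$. For the term $\cV J_z$, this class was established above. For the term $\p_uJ_v$, note that the $u$-type part of $J_v$ is $O_2$. Its $v$-type part is a constant $J_v^{\scri^-}$ plus $O_1$, and $\p_u$ acts on it as $-\frac12\p_*$.

Since $\chi_S^{\scri^-}=0$, equation \eqref{c1} shows that the coefficient of $e^{-i\omega r_*}$ in $\hat Z$ tends to $J_v^{\scri^-}/i\omega$. Integrating the derivative of the Wronskian, we find
\begin{equation}
\big(j_\omega\hat Z'-j'_\omega\hat Z\big)(r_0)=-2J_v^{\scri^-}+\int_{r_0}^\infty\td r_*\,j_\omega\big(e^{i\omega r_*}\sigma_u+e^{-i\omega r_*}\sigma_v\big).
\end{equation}
By \eqref{jost}, the right hand side times $\omega^\ell$ is regular. The difference $Z-\hat Z$ is regular as well. It consists of mixed terms and of the commutator terms from the change of gauge, and the latter involve only proper subsets. Therefore,
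\begin{equation}\label{outer}
W[Z]\equiv\omega^\ell\big(j_\omega Z'-j'_\omega Z\big)(r_0)\quad\text{is regular.}
\end{equation}

We turn to the horizon. Let $Z_\omega=e^{-i\omega r_*}(1+O(UV))$ be the ingoing solution of \eqref{RW}. For $\im\omega>0$, one has $W[Z_\omega]\neq0$. Otherwise $Z_\omega$ would be a normalizable eigenfunction of a positive self-adjoint operator, with eigenvalue $\omega^2\notin[0,\infty)$. Also $W[Z_0]\neq0$, because positivity of $\cV$ makes $Z_0$ positive and increasing, and $j_0$ positive and decreasing. We split the near horizon expansion as
\begin{equation}
Z=Z^u+Z^{\rm reg}+\Psi^+Z_\omega.
\end{equation}
Here $Z^u$ is the $u$-type part and $\Psi^+$ is the leading $v$-type coefficient. The remainder $Z^{\rm reg}$ consists of the mixed terms and of the $v$-type solution of \eqref{wave} with vanishing leading coefficient. It is regular, since the denominators $k(k-\nu)$ with $k\geq1$ do not vanish for $\im\omega\geq0$. We thus have
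\begin{equation}\label{continuation}
\Psi^+=\frac{W[Z]-W[Z^{\rm reg}]-W[Z^u]}{W[Z_\omega]}.
\end{equation}
Let $\Psi^-$ be the leading $u$-type coefficient. With $\chi_S^-=0$, equations \eqref{c3} and \eqref{c1} give
\begin{equation}\label{Psipm}
-i\omega\Psi^-=J_u^-,\qquad\qquad -i\omega\Psi^+=i\gamma^{-1}\p_{\bz}\cM_z-J_v^+,
\end{equation}
where $J_u^-$ and $J_v^+$ are evaluated on the data $\chi^-$ and $\chi^+$ of the proper subsets. The sphere has no holomorphic one-forms, so the partial waves with $\ell\geq1$ determine $\cM_z$. Equations \eqref{continuation} and \eqref{Psipm} therefore continue $\cM_z$ from $\re\omega>0$ to all of $\cD$, and its only possible singularities are those of $Z^u$.

By \eqref{frob} and \eqref{Psipm}, the denominators in $Z^u$ are $\nu$ and $k(k+\nu)$ with $k\geq1$. Thus $Z^u$ has at most a simple pole at $\nu=-n$, that is at $\omega=in\kappa$, for $n=0,1,2,\dots$. The residue solves the homogeneous equation, because the source of \eqref{wave} is regular. It starts with the term $(-U)^{-n}(UV)^n\propto V^n$, so it is a multiple of $Z_{in\kappa}$. By \eqref{continuation}, the residue of $\Psi^+Z_\omega$ is exactly the opposite multiple. We conclude that
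\begin{equation}\label{nopole}
\lim_{\omega\to in\kappa}(\omega-in\kappa)\,Z=0,\qquad n=0,1,2,\dots,\quad \ell\geq1.
\end{equation}

\subsection{Leading soft gluon theorem}

For $n=0$, the cancellation \eqref{nopole} says that $\omega(\Psi^-+\Psi^+)\to0$. Inserting \eqref{Psipm} gives
\begin{equation}\label{gauss}
\lim_{\omega\to0}\gamma^{-1}\p_{\bz}\cM_z=i\,(J_u^--J_v^+),\qquad \ell\geq1.
\end{equation}
On the two horizons, the currents can be written as
\begin{equation}
\begin{split}
J_u^a&=g\,(T^a\chi)\cdot\p_u\chi+g\,\p_u[A_z,A^z]^a,\\
J_v^a&=g\,(T^a\chi)\cdot\p_v\chi-g\,\p_v[A_z,A^z]^a.
\end{split}
\end{equation}
The total derivatives vanish at $\omega=0$. A partition of $S$ into two blocks $P$ and $P'$ then contributes
\begin{equation}
ig\,(E_P-E_{P'})\,(T^a\chi_P^\mp)\cdot\chi_{P'}^\mp
\end{equation}
to $J_u^-$ and $J_v^+$, respectively. The two blocks have opposite energies. By \eqref{feynman}, the block of positive energy in $J_u^-$ must be a single particle $k$ on $\cH^-$. Likewise, the block of negative energy in $J_v^+$ must be a single particle $k$ on $\cH^+$. By \eqref{amplitude}, the other block equals $\cM_N^{(k)}/2|E_k|$, where $\cM_N^{(k)}$ is the hard amplitude $\cM_N$ with $\psi_k$ removed. Hence,
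\begin{equation}
i\,(J_u^--J_v^+)^a=-g\sum_{k\in\cH^\pm}(T^a\psi_k)\cdot\cM_N^{(k)}.
\end{equation}
We invert \eqref{gauss} with the Green function for $\ell\geq1$,
\begin{equation}
\gamma^{-1}\p_{\bz}\left(\frac1{z-z'}-\frac{\bz}{1+z\bz}\right)=2\pi\left(\delta(\Omega,\Omega')-\frac1{4\pi}\right).
\end{equation}
This gives the leading theorem. \emph{For real hard energies with no vanishing proper partial sum,}
\begin{equation}\label{leading}
\boxed{\ \lim_{\omega\to0^+}\cM^a_z=-\frac{g}{2\pi}\sum_{k\in\cH^\pm}\left(\frac1{z-z_k}-\frac{\bz}{1+z\bz}\right)T_k^a\,\cM_N\ }
\end{equation}
where $T_k^a$ and the function of $z_k$ act on the wave function $\psi_k$.

The oscillator in the plane wave normalization differs from ours by the factor $2\pi i(1+z\bz)/\sqrt2\omega$. The first term of \eqref{leading} then becomes the familiar soft pole, with Hermitian generators $-iT_k^a$. It has the angular form found in \cite{CM2} and the normalization found in \cite{ZC}. Particles at null infinity do not appear in the sum. By global color conservation, the second term is proportional to their net color, and it drops out if all hard particles cross the horizon. Without this term, a nonzero color exchange would make $\cM_z\td z$ singular at $z=\infty$.

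\subsection{Tower of soft gluon theorems}

Let $n\geq1$. By \eqref{nopole} and \eqref{c1}, the field $X_S$ has no pole at $\omega=in\kappa$. The residues of its $u$-type and $v$-type parts must cancel, and we compare their coefficients of $V^{n-1}$. The $v$-type part starts with
\begin{equation}\label{vpart}
\p_V\big(A_{z,S}^+V^{-\nu}\big)=-\frac{i}{2\kappa}\,\cM_z\,V^{-\nu-1}.
\end{equation}

The $u$-type terms are Taylor series in $V$ and solve the field equations by themselves. Section \ref{solution} applies to them, with the data $\chi_P^{(0)}=\chi_P^-(-U)^{\nu_P}$ and with $\p_U^{-1}(-U)^p=-(-U)^{p+1}/(p+1)$. At order $S$, the hard flux is a single power of $U$, and we define $\cG_n$ by
\begin{equation}\label{Gn}
(\cF_n)_S=\cG_n\,(-U)^{\nu+n-1}.
\end{equation}
The coefficient $\cG_n$ is built from proper subsets and is regular. The linear term of \eqref{balance} is absent because $\chi_S^-=0$. The balance law integrates to
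\begin{equation}\label{upart}
(\cQ_n)_S=-\frac{\cG_n}{\nu+n}(-U)^{\nu+n}=\frac{i\kappa\,\cG_n}{\omega-in\kappa}(-U)^{\nu+n}.
\end{equation}
In \eqref{charge}, the denominator $\nu+n$ occurs only in $X^{(n-1)}$. The $u$-type coefficient of $V^{n-1}$ thus has residue $i\kappa\cG_n$. Its cancellation against \eqref{vpart} gives our main result.

\emph{For any number of hard particles, the amplitude $\cM_z$ is holomorphic in $\cD$ apart from at most simple poles at $\omega=in\kappa$, and}
\begin{equation}\label{tower}
\boxed{\ \Res_{\omega=in\kappa}\cM_z=2\kappa^2\,\cG_n,\qquad n=1,2,3,\dots\ }
\end{equation}
\emph{Here $\cG_n$ is given by \eqref{flux} and \eqref{Gn}. It is a sum over partitions of the hard particles into at least $2$ and at most $2n+1$ blocks, and each block enters through}
\begin{equation}\label{blocks}
\chi_P^-=\begin{cases}\psi_k & \text{if $P$ is a single particle $k$ on $\cH^-$},\\[2pt] -\cM(P)/2E_P & \text{if }\re E_P<0,\\[2pt] 0 & \text{otherwise.}\end{cases}
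\end{equation}
In the second line, $\cM(P)$ is the lower point amplitude of the particles in $P$ and one particle of energy $-E_P$ on $\cH^-$. The coefficients in $\cG_n$ are differential operators on the sphere and rational functions of $E_P/\kappa$. They depend on the geometry only through the first $n$ Taylor coefficients of $w$ and $\mu$.

The terms with two blocks have the usual form of a soft theorem. Since $\re\omega=0$, one of the blocks has positive real energy and must be a single particle $k$ on $\cH^-$. We smear with a vector field $Y^z$ and integrate by parts. This defines a differential operator $\cS_n^a$ of order at most $2n-1$, such that the partition contributes $g\int\td\Omega\,(\cS_n^a\psi_k)\cdot\chi^-_{S\setminus k}$ to $\int\td\Omega\,Y^z\cG_n^a$. Writing $\cG_{n,d}$ for the terms with $d$ blocks, \eqref{tower} becomes
\begin{multline}\label{factorized}
\Res_{\omega=in\kappa}\int\td\Omega\,Y^z\cM_z^a=\sum_{k\in\cH^-}\frac{g\kappa^2}{E_k-in\kappa}\,\cM_N\big(E_k\to E_k-in\kappa,\ \psi_k\to\cS_n^a\psi_k\big)\\
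+2\kappa^2\sum_{d=3}^{2n+1}\int\td\Omega\,Y^z\,\cG_{n,d}^a .
\end{multline}
The imaginary shift of $E_k$ is the counterpart of the shift of conformal dimensions at null infinity.

Let us work out $n=1$ completely. On $\cH^-$ one has $\Psi=2\nabla_zA^z+\p_U^{-1}J_U$, so that
\begin{equation}
\cF_1=U\p_zJ_U-K_z-2g[A_z,\nabla_zA^z]-g[A_z,\p_U^{-1}J_U].
\end{equation}
Consider two blocks with exponents $\nu_k$ and $\nu'=-1-\nu_k$, and mark the data of the second block by a prime. For a scalar, a gluon with $\psi_z\neq0$, and a gluon with $\psi_{\bz}\neq0$, the contributions to $\cG_{1,2}/2g$ are
\begin{equation}
\begin{split}
&\nu'\,T^a\psi\cdot\p_z\Phi'-\nu_k\,T^a\p_z\psi\cdot\Phi',\\
&\nu'\,[\nabla_z\psi_z,A'^z]^a+(\nu'-1)[\psi_z,\nabla_zA'^z]^a,\\
&\nu_k\,[\nabla_zA'_z,\psi^z]^a+(\nu_k-1)[A'_z,\nabla_z\psi^z]^a.
\end{split}
\end{equation}
After the integration by parts, the three cases combine into
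\begin{equation}\label{S1}
\cS_1^a=2T^a\left[Y^z\nabla_z+\left(1+h_k+\frac{iE_k}{\kappa}\right)(\nabla_zY^z)\right],
\end{equation}
with $h_k=0,+1,-1$, respectively. This first order operator plays the role of the subleading soft factor. The only other term is
\begin{multline}
\cG_{1,3}^a=-g^2\sum_{(P,Q,R)}A^b_{z,P}\Big[(T^a\Phi_Q)\cdot(T^b\Phi_R)\\
+\frac{E_R\,f^{abc}}{E_Q+E_R}\Big((T^c\Phi_Q)\cdot\Phi_R+2\,[A_{z,Q},A^z_R]^c\Big)\Big],
\end{multline}
where the sum is over ordered partitions and the fields are the data \eqref{blocks}.

For a scalar particle, the two block term is also short for all $n$. Write $w\mu=\sum_j\mu_j(UV)^j$, and let $\varphi_p$ be the Frobenius coefficients of the free scalar,
\begin{equation}
\varphi_0=\psi_k,\qquad (p+1)(p+1+\nu_k)\,\varphi_{p+1}=\sum_{j=0}^p(w_j\Delta-\mu_j)\,\varphi_{p-j}.
\end{equation}
Define $\varphi'_q$ in the same way from $\varphi_0'=\Phi^-_{S\setminus k}$ and $\nu'=-n-\nu_k$. Substitution in \eqref{flux} shows that particle $k$ contributes
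\begin{multline}
\cG^a_{n,2}=2(-1)^{n-1}g\bigg[\frac{b_{n-1}}{n}\big(\nu'\,T^a\varphi_0\cdot\p_z\varphi_0'-\nu_k\,T^a\p_z\varphi_0\cdot\varphi_0'\big)\\
+\sum_{1\leq p+q\leq n-1}\frac{b_{n-1-p-q}}{p+q}\big(q\,T^a\p_z\varphi_p\cdot\varphi_q'-p\,T^a\varphi_p\cdot\p_z\varphi_q'\big)\bigg].
\end{multline}

\subsection{Soft gluon theorems at finite coupling}

The balance law \eqref{balance} is exact, so the tower has a classical version that needs no expansion in $g$. Consider a real solution that is smooth on the exterior including $\cH^\pm$ and $B$. Suppose that its energy flux through $\cH^+$ is finite, and that $F_{\mu\nu}$ and $\Phi$ vanish near the part $U\leq U_0<0$ of $\cH^-$. By causality, the last condition holds for an initially empty exterior whose incoming data are switched on at finite times. We set $A=0$ near that part of the horizon and reach the gauge \eqref{gauge} by parallel transport. The recursion of section \ref{solution} then holds with $\p_U^{-1}=\int_{U_0}^U$. Define the waveforms
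\begin{equation}
\tilde F_z^+(\omega)=\int_{\cH^+}\td v\,e^{i\omega v}F_{vz},\qquad\qquad \tilde F_{\bz}^-(\omega)=\int_{\cH^-}\td u\,e^{i\omega u}F_{u\bz}.
\end{equation}

Finite flux implies that $F_{vz}$ is square integrable on $\cH^+$. By the Cauchy--Schwarz inequality, the part $v>0$ of the first integral is holomorphic for $\im\omega>0$, with square integrable values on the sphere. The part $v<0$ converges for $\im\omega<\kappa$. For any $m$, Taylor's theorem at $B$ gives
\begin{equation}
\int_0^1\td V\,V^{i\omega/\kappa}X\big|_{U=0}=\sum_{n=1}^m\frac{-i\kappa\,X^{(n-1)}(0)}{\omega-in\kappa}+\int_0^1\td V\,V^{i\omega/\kappa}\,O(V^m),
\end{equation}
and the last term is holomorphic for $\im\omega<(m+1)\kappa$. By \eqref{charge}, $X^{(n-1)}(0)=\cQ_n(0)$, while $\cQ_n(U_0)=0$. Integrating \eqref{balance} along $\cH^-$, we arrive at the classical tower.

\emph{For every such solution, $\tilde F_z^+$ is meromorphic in the upper half plane. Its only singularities are at most simple poles at $\omega=in\kappa$, with}
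\begin{equation}\label{classical}
\boxed{\ \frac{i}{\kappa}\Res_{\omega=in\kappa}\tilde F_z^+=\frac{2(-1)^n}{n}\,b_{n-1}\,\p_z\gamma^{-1}\p_z\tilde F_{\bz}^-(in\kappa)+\int_{\cH^-}\td U\,\cF_n\ }
\end{equation}
The right hand side is a polynomial in $g$ of degree at most $2n$, and it depends only on the data on $\cH^-$. It is unaffected by radiation from $\scri^-$, by the final state, and by sources or interactions supported away from $\cH^-\cup B$.

The bound on the degree is attained for every $n$. Take the gauge group $SU(2)$ and the spherically symmetric ansatz $A_i^a=g^{-1}\alpha(U,V)\,\epsilon^{abc}\hat x^b\p_i\hat x^c$, with $\hat x$ the unit position vector and all other fields zero, see for instance \cite{BRZ}. The field equations reduce to
\begin{equation}
\p_U\p_V\alpha=-w\,(2\alpha+3\alpha^2+\alpha^3).
\end{equation}
The part $\alpha_k$ of $\alpha^{(k)}$ with degree $2k+1$ obeys $k\,\p_U\alpha_k=-\sum_{p+q+l=k-1}\alpha_p\alpha_q\alpha_l$. If $\alpha^{(0)}\geq0$ is not identically zero, induction gives $(-1)^k\alpha_k\geq0$, with strict inequality at $U=0$ for $k\geq1$. The term of degree $2n+1$ in \eqref{classical} is therefore nonzero.

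No member of the tower degenerates in any partial wave. All $w_j$ in \eqref{wj} are positive, so \eqref{ab} gives $b_{n-1}\geq w_{n-1}>0$. The operator $\p_z\gamma^{-1}\p_z$ is injective on the components $A_{\bz}$ of smooth one-forms. In the linear theory, the residues thus determine all moments $\int\td U\,U^n\p_UA_{\bz}$ with $n\geq1$. By the Weierstrass theorem, they determine the entire gluon field on $\cH^-$. For given scalar data, the same holds order by order in $g$, because $\cF_n$ carries at least one explicit power of $g$.

Finally, the expansion around $\omega=0$ has no such universality beyond its leading term. Add an external current $K_i=k(t,r)\,\epsilon_{ij}\nabla^jY_{1m}$ along a fixed color direction, with $k$ of compact support in the open exterior. This current is conserved and carries no charge through any boundary. The retarded solution $A_i=\alpha(t,r)\,\epsilon_{ij}\nabla^jY_{1m}$ obeys $(\p_t^2-\p_*^2+2\cV)\alpha=-\cV k$. Its Fourier transforms on the two future boundaries are
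\begin{equation}
\tilde\alpha\big|_{\cH^+}=-\frac{\omega}{W[Z_\omega]}\int\td r_*\,\cV\,\tilde k\,j_\omega,\qquad \tilde\alpha\big|_{\scri^+}=-\frac{\omega}{W[Z_\omega]}\int\td r_*\,\cV\,\tilde k\,Z_\omega.
\end{equation}
The second expression is $O(\omega)$. The first tends to a nonzero multiple of $\int\td t\,\td r_*\,\cV kj_0$, which can take any value. The leading soft term of the potential is of order $\omega^{-1}$. Its first correction on the horizon therefore cannot be fixed by the asymptotic hard data alone.

\section{Conclusion and discussion}

We have derived the horizon soft gluon theorem from the tree level dynamics of the Schwarzschild exterior and extended it to an infinite tower. All members have the same origin. At $\omega=in\kappa$, the expansion of the field around $\cH^-$ resonates with the wave that falls through $\cH^+$. The positive potential admits no mode at these frequencies, so the two poles have to cancel. For $n=0$, the cancellation replaces the matching and endpoint conditions of the Ward identity approach. For $n\geq1$, it gives new relations among amplitudes, whose coefficients depend on the variation of $w$ away from the horizon starting at $n=2$.

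The amplitude theorems are tree level statements on a fixed background, in the Boulware vacuum and for generic hard energies. We have not treated loops or backreaction. The finite coupling theorem is classical and covers only $n\geq1$. Its analogue for $n=0$ would need control of the late time behavior, and Yang--Mills theory on this background has nontrivial static solutions \cite{BRZ}. We have also not identified the transformations generated by the $\cQ_n$ or computed their algebra. This would require an extension of the phase space at the early end of the horizon, where the factors $U^n$ grow. The resonance itself relies only on a nonzero surface gravity, so it is natural to look for similar towers for gravitons and for the Kerr black hole.

\end{document}
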